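# Maximal uniform chains by restarting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantitative games on graphs, a dominated strategy need not lie below an admissible one. Basset, Jecker, Pauly, Raskin and Van den Bogaard showed that chains repair this in generalised safety/reachability games: each finite memory strategy lies below an admissible finite memory strategy or below a maximal uniform chain. We give a short, self-contained proof. The $n$-th strategy of our chain restarts a fixed optimal strategy whenever its current plan can be improved, until it has done so $n$ times at vertices of positive value. Its properties follow from two sequences of inequalities, each obtained against one fixed strategy of the opponent.

## 1 Introduction

Reactive synthesis is commonly modelled by games on finite graphs. When the environment is not purely hostile, or there are more than two payoffs, the worst case alone says little about which strategies are sensible. A natural requirement is *admissibility*: no other strategy should do at least as well against every opponent and better against some.

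For win/lose objectives, every dominated strategy can be replaced by an admissible one that dominates it [2]. With three payoffs this fails [3]. A player may profit from asking for help one more time, however often she has asked already, and yet lose by asking forever (Example 1). Basset, Jecker, Pauly, Raskin and Van den Bogaard [1] therefore treat a whole chain of strategies as one behaviour. Their main theorem [1, Theorem 35] states that in generalised safety/reachability games a single counter suffices. Above every finite memory strategy there is an admissible finite memory strategy, or a maximal chain produced by one automaton from the initial values of its counter.

**Our contributions.** We give a simpler proof of that theorem (Theorem 9), in a form where the chain is strictly increasing. The only outside result we use is that reachability and safety games have positional winning strategies.

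The proof in [1] first turns the given strategy into a *preadmissible* one by an iterated transformation, and develops four lemmas for this purpose (Lemmas 28–31 there). It then enlarges and rewires the automaton. Maximality follows from a case analysis of the places where three strategies part.

We need neither preadmissibility nor those lemmas. One rule defines the chain directly from the given strategy (Definition 5). Against a fixed opponent, the payoffs of the successive plans interleave with the values at which they are adopted (Lemma 6). For maximality, we compare payoffs with the value at the *last* restart, where our strategy is worst-case optimal by construction. This replaces the case analysis with one line of inequalities (Lemma 8). Separately from the proof, Example 10 shows that the theorem does not extend to $\omega$-regular payoffs.

**Related work.** Berwanger [2] introduced admissibility to games on graphs; see [4] for its use in synthesis. The values we work with, and the description of admissibility in terms of them, come from Brenguier, Pérez, Raskin and Sankur [3]. Our Lemma 3 reproves one direction of that description, which also appears in [1, Lemmas 24 and 26]. Lemma 4 is a standard fact that [1] uses too.

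Four further ideas are taken from [1]: switching to an optimal strategy at a witness of non-admissibility, counting only where the value is positive, pumping a finite memory competitor, and using a common upper bound. In discounted-sum games, Cadilhac, Pérez and Van den Bogaard [5] obtain an admissible strategy by a single switch. Pauly [7] gave simpler proofs of the decidability results of [1], which are independent of the theorem treated here. We know of no earlier proof of that theorem other than the original one.

## 2 Background

### 2.1 Games on finite graphs

A *generalised safety/reachability game* is played on a finite directed graph $(V,E)$ without dead ends, from an initial vertex $v_0$. Each vertex belongs to the *protagonist* or to the *antagonist*, who stands for all the other players. Some vertices are *leaves*. A leaf is its own only successor and carries an integer. An infinite path that reaches a leaf pays that integer to the protagonist, and every other infinite path pays $0$.

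**Outcomes and strategies.** Infinite paths are called *outcomes*, and non-empty finite paths *histories*. A *strategy* of a player selects a successor after each history ending in one of that player's vertices. We write $\sigma,\tau,\kappa$ for strategies of the protagonist and $\pi$ for those of the antagonist. A strategy has *finite memory* if it is computed by a Mealy automaton, that is, a finite automaton that reads the history and chooses the move from its state and the current vertex.

Let $\mathbf{Out}_h(\sigma,\pi)$ be the outcome that begins with $h$ and continues according to $\sigma$ and $\pi$, and let $p(h,\sigma,\pi)$ be its payoff. We omit $h$ when $h=v_0$. A history is *compatible* with $\sigma$ if it is a prefix of $\mathbf{Out}(\sigma,\pi)$ for some $\pi$.

**Dominance relation.** Write $\sigma\preceq_h\tau$ if $p(h,\sigma,\pi)\le p(h,\tau,\pi)$ for all $\pi$, and write $\preceq$ for $\preceq_{v_0}$. We say that $\tau$ *dominates* $\sigma$, written $\sigma\prec\tau$, if $\sigma\preceq\tau$ and $\tau\not\preceq\sigma$. A strategy is *admissible* if no strategy, of finite memory or not, dominates it.

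To check $\sigma\preceq_h\tau$ it suffices to consider those $\pi$ that make the antagonist's moves in $h$. In particular, $\sigma\preceq\tau$ implies $\sigma\preceq_h\tau$ whenever $h$ is compatible with both strategies.

**Antagonistic and cooperative values.** As there are finitely many payoffs, we can define

$$\mathrm{aVal}(h,\sigma)=\min_\pi p(h,\sigma,\pi),\qquad \mathrm{cVal}(h,\sigma)=\max_\pi p(h,\sigma,\pi),$$

$$\mathrm{aVal}(h)=\max_\sigma \mathrm{aVal}(h,\sigma),\qquad \mathrm{acVal}(h)=\max\{\mathrm{cVal}(h,\sigma)\mid \mathrm{aVal}(h,\sigma)=\mathrm{aVal}(h)\}.$$

The last two depend only on the last vertex of $h$, and $\mathrm{aVal}(h)\le\mathrm{acVal}(h)$.

### 2.2 Parameterized automata and uniform chains

The following notions are those of [1]. A *chain* is a family of strategies any two of which are comparable under $\preceq$. For chains $C$ and $D$, write $C\sqsubseteq D$ if each $\sigma\in C$ satisfies $\sigma\preceq\tau$ for some $\tau\in D$.

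A *parameterized automaton* is a Mealy automaton with a counter ranging over $\mathbb N$. In designated *counter-access* states, the move and the next state may depend on whether the counter is zero, and a non-zero counter is decremented. The other states neither read nor change the counter.

A weakly increasing sequence of strategies is a *uniform chain* if one parameterized automaton computes its members from the initial counter values $0,1,2,\dots$ in turn. A uniform chain $C$ is *maximal* if $C\sqsubseteq D$ implies $D\sqsubseteq C$ for every chain $D$ of finite memory strategies.

**Example 1** (the *Help-me?* game [1, 3]). At $v_0$ the protagonist either *quits*, moving to a leaf of payoff $1$, or *asks*, moving to $v_1$. At $v_1$ the antagonist moves to a leaf of payoff $2$ or back to $v_0$. Asking up to $n$ times is dominated by asking up to $n+1$ times. Asking forever risks the payoff $0$, so it dominates none of these strategies. They form a maximal uniform chain.

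## 3 Generalised safety/reachability games

### 3.1 Dominance and witnesses

We first identify the histories at which a strategy can be improved. These are the non-admissibility witnesses of [1].

**Definition 2.** A history $h$ is a *witness* for $\sigma$ if

$$\mathrm{cVal}(h,\sigma)\le\mathrm{aVal}(h)\qquad\text{and}\qquad\mathrm{aVal}(h,\sigma)<\mathrm{acVal}(h).$$

Two properties are immediate.

- **(W1)** No witness ends in a leaf, since all four values agree there.
- **(W2)** If $\sigma\preceq_h\tau$ and $h$ is a witness for $\tau$, then $h$ is a witness for $\sigma$.

**Lemma 3.** *Let $\sigma\preceq\tau$. Suppose that $\mathbf{Out}(\sigma,\pi)\ne\mathbf{Out}(\tau,\pi)$, and let $h$ be the longest common prefix of these outcomes.*

1. *We have $\mathrm{cVal}(h,\sigma)\le\mathrm{aVal}(h,\tau)$.*
2. *If $p(\sigma,\pi)<p(\tau,\pi)$, then $h$ is a witness for $\sigma$.*

*Proof.* 1. The protagonist moves at $h$, and $\sigma(h)\ne\tau(h)$. So one strategy of the antagonist can be best for $\sigma$ after $h\sigma(h)$ and worst for $\tau$ after $h\tau(h)$. Apply $\sigma\preceq_h\tau$ to that strategy.

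2. Item 1 gives $\mathrm{cVal}(h,\sigma)\le\mathrm{aVal}(h,\tau)\le\mathrm{aVal}(h)$. If the second inequality is strict, then $p(\sigma,\pi)<\mathrm{aVal}(h)\le\mathrm{acVal}(h)$. Otherwise $p(\sigma,\pi)<p(\tau,\pi)\le\mathrm{acVal}(h)$ by the definition of $\mathrm{acVal}$. In both cases $\mathrm{aVal}(h,\sigma)\le p(\sigma,\pi)<\mathrm{acVal}(h)$. ∎

**Lemma 4.** *For each vertex $v$ there is a finite memory strategy $\kappa_v$ with $\mathrm{aVal}(v,\kappa_v)=\mathrm{aVal}(v)$ and $\mathrm{cVal}(v,\kappa_v)=\mathrm{acVal}(v)$.*

*Proof.* Put $a=\mathrm{aVal}(v)$. Obtaining at least $a$ is a reachability objective if $a>0$, and a safety objective otherwise. On a finite graph, a player who can enforce such an objective from a vertex can do so positionally [6].

Take any strategy with the two required values, and one of its outcomes $\rho$ from $v$ with payoff $\mathrm{acVal}(v)$. This strategy shows that $a$ can be enforced from every successor of every antagonist vertex on $\rho$. If $\rho$ reaches no leaf, replace it by the path that follows it until the first cycle closes and then repeats that cycle. This keeps the payoff and adds no vertex. In either case $\rho$ is now ultimately periodic. Let $\kappa_v$ follow $\rho$, and enforce $a$ positionally once the antagonist leaves $\rho$. ∎

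For a history $h$ ending in $v$, let $\kappa_h$ be $\kappa_v$ started afresh at the end of $h$.

- **(W3)** The history $h$ is not a witness for $\kappa_h$, as this would mean $\mathrm{acVal}(h)\le\mathrm{aVal}(h)<\mathrm{acVal}(h)$.

### 3.2 A uniform chain of restarting strategies

Fix a finite memory strategy $\sigma$.

**Definition 5.** For $n\in\mathbb N$, the strategy $\sigma_n$ maintains a strategy called its *plan*, initially $\sigma$. At each history $h$, including $v_0$, it proceeds as follows.

1. If $h$ is a witness for the plan, and fewer than $n$ positive restarts have occurred, it replaces the plan by $\kappa_h$. This is a *restart*, and it is *positive* if $\mathrm{aVal}(h)>0$.
2. If the protagonist is to move, it moves according to the plan.

Thus $\sigma_0=\sigma$. In Example 1, if $\sigma$ quits at once and $\kappa_{v_0}$ asks once, then $\sigma_n$ asks up to $n$ times.

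One parameterized automaton computes $\sigma_1,\sigma_2,\dots$ It stores the state of the plan, in the disjoint union of the automata for $\sigma$ and the $\kappa_v$. This state and the current vertex determine whether the history is a witness for the plan, so restarts need no further memory. After each positive restart the automaton spends the next step in a counter-access state. If the counter is non-zero, it decrements it and proceeds as usual. If the counter is zero, it keeps its current plan forever. The initial value $n$ therefore yields $\sigma_{n+1}$. In particular, every $\sigma_n$ has finite memory.

The next lemma says that restarting never hurts.

**Lemma 6.** *Fix $n$ and $\pi$, and let $r_1,r_2,\dots$ be the successive prefixes of $\mathbf{Out}(\sigma_n,\pi)$ at which $\sigma_n$ restarts. Let $q_0=p(\sigma,\pi)$ and $q_i=p(r_i,\kappa_{r_i},\pi)$ be the payoffs that the plans would obtain if kept forever. Then*

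$$q_0\le\mathrm{aVal}(r_1)\le q_1\le\mathrm{aVal}(r_2)\le q_2\le\dots\le p(\sigma_n,\pi).$$

*Proof.* The outcome defining $q_{i-1}$ passes through $r_i$, which is a witness for the plan abandoned there. Hence $q_{i-1}\le\mathrm{aVal}(r_i)$. The choice of $\kappa_{r_i}$ gives $\mathrm{aVal}(r_i)\le q_i$.

If there are finitely many restarts, the last $q_i$ equals $p(\sigma_n,\pi)$. If there are infinitely many, no leaf is reached by (W1), so $p(\sigma_n,\pi)=0$. At most $n$ restarts are positive, so the non-decreasing sequence above never exceeds $0$. ∎

**Corollary 7.** *For every $n\in\mathbb N$:*

1. *$\sigma_n\preceq\sigma_{n+1}$.*
2. *If $h$ is compatible with $\sigma_n$ and is a witness for $\sigma_n$, then $\sigma_n$ makes $n$ positive restarts at proper prefixes of $h$.*
3. *If $\sigma_n$ is not admissible, then $\sigma_n\prec\sigma_{n+1}$.*

*Proof.* 1. Fix $\pi$. The two strategies act alike until $n$ positive restarts have occurred, after which $\sigma_n$ keeps its plan. So $p(\sigma_n,\pi)$ either equals $p(\sigma_{n+1},\pi)$ or is one of the numbers $q_i$ that Lemma 6 attaches to $\sigma_{n+1}$ and $\pi$.

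2. Let $\kappa$ be the plan with which $\sigma_n$ leaves $h$. For every $\pi$ that makes the antagonist's moves in $h$, the payoff $p(h,\kappa,\pi)$ is one of the $q_i$. Thus $\kappa\preceq_h\sigma_n$ by Lemma 6, and $h$ is a witness for $\kappa$ by (W2). By (W3), $\kappa$ was not adopted by a restart at $h$. So $\sigma_n$ met a witness for its plan and did not restart, which happens only after $n$ positive restarts.

3. By Lemma 3(2), some history compatible with $\sigma_n$ is a witness for $\sigma_n$. Let $h$ be a shortest one. By item 2, there are $n$ positive restarts before $h$, and $\sigma_{n+1}$ makes these too. From then on $\sigma_n$ coincides with its plan, so by minimality this plan meets no witness before $h$. Hence $\sigma_{n+1}$ also reaches $h$, with only $n$ positive restarts behind it. By item 2, $h$ is not a witness for $\sigma_{n+1}$. Now (W2) gives $\sigma_{n+1}\not\preceq_h\sigma_n$, and so $\sigma_{n+1}\not\preceq\sigma_n$. ∎

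### 3.3 Maximality

**Lemma 8.** *Let $\tau\succeq\sigma_1$ be computed by a Mealy automaton with $m$ states, and let $N=m|V|+1$. If some strategy $\tau'$ satisfies $\tau\preceq\tau'$ and $\sigma_N\preceq\tau'$, then $\tau\preceq\sigma_N$.*

*Proof.* Suppose that $p(\sigma_N,\pi)<p(\tau,\pi)$ for some $\pi$. Then also $p(\sigma_N,\pi)<p(\tau',\pi)$. By Lemma 3(2) and Corollary 7(2), the outcomes $\mathbf{Out}(\sigma_N,\pi)$ and $\mathbf{Out}(\tau',\pi)$ share prefixes $s_1,\dots,s_N$ at which $\sigma_N$ makes its $N$ positive restarts.

We claim that $\mathbf{Out}(\tau,\pi)$ does not pass through $s_N$. Otherwise two of the $s_i$ end in the same vertex with the same state of $\tau$. The antagonist can then repeat the cycle between them forever. By (W1) this outcome contains no leaf, so $\tau$ obtains $0$. Against the same antagonist, $\sigma_1$ reaches $s_1$ and restarts there, so it obtains at least $\mathrm{aVal}(s_1)>0$ by Lemma 6. This contradicts $\sigma_1\preceq\tau$.

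The longest common prefix $h$ of $\mathbf{Out}(\tau,\pi)$ and $\mathbf{Out}(\tau',\pi)$ is therefore a proper prefix of $s_N$, and

$$p(\tau,\pi)\le\mathrm{cVal}(h,\tau)\le\mathrm{aVal}(h,\tau')\le\mathrm{aVal}(s_N,\tau')\le\mathrm{aVal}(s_N)\le p(\sigma_N,\pi).$$

The second inequality is Lemma 3(1). The third holds because the antagonist can lead $\tau'$ from $h$ to $s_N$. The last is Lemma 6. This contradicts the choice of $\pi$. ∎

**Theorem 9** ([1, Theorem 35]). *Let $\sigma$ be a finite memory strategy in a generalised safety/reachability game, and suppose that $\sigma$ is not admissible. Then some admissible finite memory strategy dominates $\sigma$, or there is a maximal uniform chain $\sigma_1\prec\sigma_2\prec\cdots$ with $\sigma\prec\sigma_1$.*

*Proof.* Take the strategies of Definition 5. By Corollary 7(1), $\sigma\preceq\sigma_n$ for all $n$. If some $\sigma_n$ is admissible, then it is not equivalent to $\sigma$, so it dominates $\sigma$.

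Otherwise $\sigma\prec\sigma_1\prec\sigma_2\prec\cdots$ by Corollary 7(3), and we have seen that $C=(\sigma_n)_{n\ge1}$ is uniform. Let $D$ be a chain of finite memory strategies with $C\sqsubseteq D$, and let $\tau_0\in D$. Any member of $C$ and any member of $D$ have a common upper bound in $D$. Choose $\tau\in D$ above $\tau_0$ and $\sigma_1$, let $N$ be as in Lemma 8, and choose $\tau'\in D$ above $\tau$ and $\sigma_N$. The lemma gives $\tau_0\preceq\tau\preceq\sigma_N$. Hence $D\sqsubseteq C$. ∎

The authors of [1] suggest that their results may extend to $\omega$-regular objectives. This theorem does not extend as stated.

**Example 10.** Modify Example 1 so that the antagonist returns from $v_1$ to $v_0$ through one of two vertices $x,y$. Let an outcome without a leaf pay $1$ if it visits $y$ infinitely often, and $0$ otherwise. Then no admissible strategy and no maximal uniform chain lies above the strategy $\sigma$ that quits at once.

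*Proof.* Identify a strategy with the prefix-closed set $T\subseteq\{x,y\}^*$ of reply sequences after which it asks. Then $\sigma\preceq T$ exactly when $T$ has no infinite branch of the form $wx^\omega$. Call such sets *safe*. On safe sets $\preceq$ is inclusion, since asking again guarantees $1$ and may yield $2$.

Let $R_k$ be the regular set of words without $k+1$ consecutive letters $x$. If $T$ is safe, so is $T\cup R_k$. For large $k$ this set is strictly larger than $T$, so no safe set is admissible.

Suppose that $(T_n)$ is a maximal uniform chain above $\sigma$, given by an automaton with $k$ states. Its members are safe from some index $n_0$ on. Comparing it with the chain $(T_n\cup R_n)_{n\ge n_0}$ shows that $R_k\subseteq T_n$ for some $n\ge n_0$. Along the branch $(x^ky)^\omega$ of $T_n$, the counter is eventually constant. During some block $x^k$ the automaton is therefore at $v_0$ twice with the same state and counter value. So $T_n$ has a branch $wx^\omega$, a contradiction. ∎

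## 4 Conclusions and outlook

Restarting at witnesses, with a bound on the number of positive restarts, leads from any finite memory strategy to an admissible strategy or a maximal uniform chain. The argument rests on all outcomes without a leaf having payoff $0$. This makes endless restarting harmless at values up to $0$ (Lemma 6), and at positive values it bounds how long a finite memory competitor can wait (Lemma 8).

In Example 10 the natural chain is $(R_k)_{k\in\mathbb N}$, which calls for resetting the counter. We leave open whether automata with resets restore the theorem for $\omega$-regular payoffs.
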